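# Motivic descent in the geometric approach to the fundamental lemma for unitary groups

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $F$ be a local field of characteristic $p$ with residue field $k=\mathbb F_q$, let $k'$ be the quadratic extension of $k$ and let $\sigma$ generate $\mathrm{Gal}(k'/k)$. Take totally ramified separable extensions $E_1,E_2$ of $F$, of degrees $n_1,n_2$, and elements $\gamma_i\in E_i'=E_i\otimes_k k'$ of norm one such that $\gamma=(\gamma_1,\gamma_2)$ is regular semisimple in $U(n_1+n_2)$. Write $r$ for the valuation of the resultant of their minimal polynomials. To these data Laumon and Rapoport ([La-Ra]) attach projective $k$-schemes of selfdual lattices $\mathcal X$, $\mathcal X'$ and $\mathcal Y=\mathcal Y_1\times\mathcal Y_2$. The case $f=1$ of the identity
$$|\mathcal X(\mathbb F_{q^f})|-|\mathcal X'(\mathbb F_{q^f})|=q^{fr}\,|\mathcal Y(\mathbb F_{q^f})|\tag{$*$}$$
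is the fundamental lemma for the endoscopic group $U(n_1)\times U(n_2)$.

Their main theorem is $(*)$ for even $f$. It comes from two closed embeddings $i_1,i_2$ of $\mathcal X'_{k'}$ in $\mathcal X_{k'}$, exchanged by $\sigma$, whose complements are vector bundles of rank $r$ over $\mathcal Y_{k'}$. In order to descend to $k$, they conjectured that the two embeddings define the same triangle in $\ell$-adic cohomology.

The identity $(*)$ is now known for all $f$. The fundamental lemma was proved for unitary Lie algebras by Laumon and Ngô ([La-Ng]) and for all Lie algebras by Ngô ([Ng]), for large $p$. Building on this and on work of Waldspurger and Hales, Bartling and Ito ([Ba-It]) obtained the group version for every $p$. Geometric forms are also known: in $\ell$-adic cohomology under a purity hypothesis ([Go-Ko-Ma], [La2]), for perverse sheaves on the Hitchin base ([La-Ng], [Ng]), and in a Grothendieck ring of rational Chow motives ([Fo-Lo-Wy]). These forms have coefficients in a field of characteristic zero, and they do not compare $i_1$ with $i_2$.

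Here we carry out the descent. For all $n_1,n_2$ and all $p$, wild ramification and $p=2$ included, we construct an isomorphism of motives **over $k$**
$$h(\mathcal X)\cong h(\mathcal X')\oplus h(\mathcal Y)(-r)[-2r]\tag{$**$}$$
with coefficients in $\mathbb Z[1/2]$. When $p$ is inverted as well, it holds in the stable motivic homotopy category. In particular $(*)$ is true in each cohomological degree, as an isomorphism of $\mathbb Z_\ell$-modules with Frobenius action for $\ell\nmid 2p$.

We also settle the conjecture of Laumon and Rapoport. Their two triangles always split, and they differ by a unipotent automorphism. They are equal if and only if $r=0$ or both $\gamma_i$ generate maximal orders.

The motivic isomorphism $(**)$ is proved for a class of curves which also covers other tori. For that class the prime $2$ has to be inverted. Indeed, for the torus $U(1)^4$ in $U(4)$ and every odd $q\geq5$, the equality $[\mathcal X]=[\mathcal X']+\mathbb L^r[\mathcal Y]$ is false in the Grothendieck ring of $k$-varieties, and already in that of motives over $\mathbb Z[1/p]$. We do not know whether $2$ has to be inverted in the original case of two totally ramified fields.

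Part I translates lattices into sheaves on a curve with two components. Part II contains the proof. We make the two components transversal and obtain the projection to $h(\mathcal Y)(-r)[-2r]$ by specialization. Hecke operators then show that $i_1^*$ and $i_2^*$ differ on its kernel by a unipotent automorphism. Thus the Galois invariant sum $i_1^*+i_2^*$ can take the place of either map. Part III treats the two triangles and the example.

Several ideas are borrowed. The passage to compactified Jacobians is due to Laumon ([La1]). Equivariant localization and deformation to a transversal intersection are used in this subject in [Go-Ko-Ma], [La2] and [La-Ng]. Our commutation relation for Hecke operators is modelled on the Weyl algebra actions of Rennemo ([Re]) and Kivinen ([Ki]) and on the divided powers of Moonen and Polishchuk ([Mo-Po]). The proof uses neither purity, nor the decomposition theorem, nor the fundamental lemma itself.

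### Contents

Part I. 1. Motives. 2. Lattices as sheaves on a curve. 3. Statement of the main theorem.

Part II. 4. Hecke operators. 5. The transversal deformation. 6. Proof of the main theorem.

Part III. 7. The two triangles. 8. $U(4)$.

References.

# PART I

## 1. Motives

For a $k$-scheme $\mathcal B$ let $SH(\mathcal B)$ be the stable motivic homotopy category. Let $DM(\mathcal B)$ be the category of modules over the pull-back of the integral motivic cohomology spectrum of $k$. These $\infty$-categories are extended to algebraic spaces and stacks by taking limits over smooth charts ([Kh-Ra] §12, [Ch]). We use smooth and proper base change, localization triangles and homotopy invariance, and in $DM$ also Chern classes and traces of smooth morphisms ([Ay], [Ci-De1]).

Put $M\langle n\rangle=M(n)[2n]$. For $f:Z\to\mathcal B$ put $h(Z)=f_*\mathbb 1$ and $h_c(Z)=f_!\mathbb 1$ in $DM(\mathcal B)$. The object $f_*\mathbb 1$ of $SH(\mathcal B)$ is written $\mathbf h(Z)$. Over $k$, the $\ell$-adic realization of $h(Z)$ is $R\Gamma(Z_{\bar k},\mathbb Z_\ell)$ ([Ci-De2]).

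**(1.1)** A proper morphism which is bijective on points with values in every field induces isomorphisms on $h$, $h_c$ and $\mathbf h$. Indeed, up to nilpotents it is an isomorphism over each stratum of a suitable stratification. In particular we may pass freely to reduced structures.

**(1.2)** If $\mathcal B$ is a smooth scheme of pure dimension $d$ and $Z$ is projective over $\mathcal B$, then $\mathrm{Hom}(h(Z)\langle n\rangle[j],\mathbb 1)$ is the higher Chow group $CH_{d+n}(Z,j)$. When $\dim Z\le d+n$ it vanishes for $j\neq0$, and for $j=0$ it is the group of cycles of dimension $d+n$. The mapping space is then discrete, so such classes glue uniquely when $\mathcal B$ is a smooth stack.

**(1.3)** For $M,M'$ over $k$, a morphism $u:M_{k'}\to M'_{k'}$ has a transfer $\mathrm{Tr}(u):M\to M'$, whose base change is $u+\sigma(u)$. In $DM$ we have $\mathrm{Tr}(v_{k'})=2v$. Hence base change to $k'$ is conservative on $DM$ once $2$ is inverted.

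**(1.4)** We need a version of Ayoub's unipotent nearby cycles ([Ay]). Let $S\to\mathbb A^1_k$ be étale, with $S$ connected, and suppose that the fibre over the origin is one rational point $0$. Let $j$ be the inclusion of $S^*=S-\{0\}$. For $M\in DM(\mathcal B\times S^*)$, the map $S^*\to\mathbb G_m$ makes $(j_*M)|_0$ a module over the algebra $h(\mathbb G_m)$. Using the augmentation given by $1\in\mathbb G_m$, set
$$\Psi(M)=(j_*M)|_0\otimes_{h(\mathbb G_m)}\mathbb 1\in DM(\mathcal B).$$
For $K\in DM(\mathcal B)$, localization and homotopy invariance on $\mathbb A^1$ give $(j_*K_{S^*})|_0=K\otimes h(\mathbb G_m)$. Hence $\Psi(K_{S^*})=K$.

For $M\in DM(\mathcal B\times S)$, a morphism $u:M|_{S^*}\to K_{S^*}$ therefore has a specialization
$$\mathrm{sp}(u):M|_0\longrightarrow\Psi(M|_{S^*})\longrightarrow K .$$
This operation is additive. It respects composition on the right with morphisms defined over $S$, and on the left with morphisms over $S^*$ between constant objects. If $u$ extends to $S$ then $\mathrm{sp}(u)=u|_0$. The same definition works in $SH$. It is compatible with $SH\to DM$ and with pull-back in $\mathcal B$.

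## 2. Lattices as sheaves on a curve

Let $C=C_1\cup C_2$ be a reduced projective $k$-curve with planar singularities. We assume that the normalization of each $C_i$ is $\mathbb P^1_k$, with coordinate $z$, and that its point at infinity $\infty_i$ is a smooth point of $C$. The scheme $D=C_1\cap C_2$ is a Cartier divisor on each $C_i$. We assume that its degree
$$r=2r'+\delta,\qquad\delta\in\{0,1\},$$
is positive. The fibres at $\infty_i$ of $\mathcal O(-\infty_i)$ and of $\omega_C$ are trivialized by $z^{-1}$ and $z^{-2}dz$.

Let $P$ be the moduli stack over $k'$ of torsion free sheaves $L$ of rank one on $C$, with trivializations of the fibres at $\infty_1$ and $\infty_2$. An endomorphism of $L$ is a scalar on each component, so $P$ is an algebraic space, locally of finite type. The group $\mathbb G_m$ acts by rescaling the first trivialization. We put
$$\alpha_i(L)=L(-\infty_i),\qquad\tau=\alpha_1\alpha_2^{-1}.$$
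The analogous space $P_i$ for $C_i$ is its compactified Picard scheme, whose parts of fixed Euler characteristic are projective ([Al-Kl]). Let $Y_i\subset P_i$ be the part $\chi=0$ and let $Y=Y_1\times Y_2$.

For a point $L$ of $P$, let $A_i$ be its torsion free quotient on $C_i$. Then $L\subset A_1\oplus A_2$. Put $B_i=L\cap A_i$, $b_i=\chi(B_i)$ and $c_i=\chi(A_i)$. We have
$$A_i(-D)\subset B_i\subset A_i,\qquad A_1/B_1\cong A_2/B_2,\qquad b_1+c_2=b_2+c_1=\chi(L).\tag{2.1}$$
In particular $0\le c_i-b_i\le r$. Following [La-Ra] §§4 and 7, define
$$X=\{\chi=\delta,\ \ b_1,b_2\ge-r'\},\qquad X'=\{\chi=1-\delta,\ \ b_1,b_2\ge1-\delta-r'\}.$$
Define $(i_1,i_2)$ to be $(\alpha_2,\alpha_1)$ if $\delta=0$ and $(\alpha_1^{-1},\alpha_2^{-1})$ if $\delta=1$. Then $i_a$ embeds $X'$ in $X$, with complement
$$j_a:U_a=\{L\in X\mid b_a=-r'\}\hookrightarrow X.$$

In the part $P^\delta$ of $P$ where $\chi=\delta$, the subset $X$ is given by $-r'\le b_1\le c_1\le r-r'$, and $\tau$ lowers $b_1$ and $c_1$ by one. So for each point of $P^\delta$, the integers $n$ such that it lies in $\tau^nX$ form a non-empty interval with at most $r+1$ elements. Moreover
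$$i_2=\tau i_1,\qquad X\cap\tau X=i_2(X').\tag{2.2}$$

On the part $\chi=e$ of $P$ we have the $\sigma$-linear involution
$$\theta(L)=(\sigma L)^\vee(e\infty_1+e\infty_2),\qquad L^\vee=\mathcal Hom(L,\omega_C).$$
It exchanges $b_1$ with $b_2$ and $\alpha_1$ with $\alpha_2$. Thus it preserves $X$ and $X'$ and exchanges $i_1$ with $i_2$. On $Y_i$ we put $\theta(M)=\mathcal Hom(\sigma M,\omega_{C_i})$. We write $\mathcal X,\mathcal X',\mathcal Y$ for the $k$-forms of $X,X',Y$ defined by $\theta$.

Let $\Gamma$ be the projective scheme of triples $(N_1,N_2,L)$ with $N_i\in P_i$, $\chi(N_i)=-r'$, $\chi(L)=\delta$ and
$$N_1\oplus N_2\subset L\subset N_1(D)\oplus N_2(D).$$
Put $\rho(N_1,N_2,L)=L$ and $\pi(N_1,N_2,L)=(N_1,N_2)$. The scalars of $N_1$ give an action of $\mathbb G_m$ on $\Gamma$ for which $\rho$ is equivariant.

**Proposition 2.3.** — (i) *The space $P$ is separated and $\rho(\Gamma)=X$. Hence $X$ and $X'$ are closed and proper, and the covering of $P^\delta$ by the $\tau^nX$ is locally finite.*

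(ii) *The restriction of $\pi$ to $V_a=\rho^{-1}(U_a)$ is a vector bundle of rank $r$, and $V_a\to U_a$ satisfies the hypotheses of* (1.1).

*Proof:* (i) Consider two points of $P$ over a discrete valuation ring and an isomorphism between their generic fibres. Near $\infty_i$ it is a unit times a power of the uniformizer, and the trivializations force the exponent to be zero. So it extends to an isomorphism outside finitely many closed points. Both sheaves have depth two at these points, so it extends everywhere.

Clearly $\rho(\Gamma)\subset X$. Conversely, a geometric point of $X$ satisfies $c_i-r\le-r'\le b_i$. We may therefore choose $N_i$ between $A_i(-D)$ and $B_i$ with $\chi(N_i)=-r'$. The assertion on $X'$ follows from (2.2). A quasi-compact open set has finitely many generic points, so it is covered by finitely many translates of $X$, and hence meets only finitely many.

(ii) This is essentially [La-Ra] Theorem 6.1; here is a proof in our setting. Take $a=1$. A triple lies in $V_1$ exactly when $L/(N_1\oplus N_2)$ is the graph of an $\mathcal O_D$-linear map $N_2(D)/N_2\to N_1(D)/N_1$. Then $N_1=B_1$ and $N_2(D)=A_2$, which gives the bijectivity.

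It remains to show that these maps form a space of dimension $r$ at each geometric point. They are the same as the maps $N_2(D)\to\mathcal K/N_1$, where $\mathcal K$ is the sheaf of rational sections of $N_1$. At a point of $D$, write the completed curve as $f_1f_2=0$ in a formal plane. There $N_2(D)$ is the cokernel of an $n\times n$ matrix $\varphi$ with determinant $f_2$. The local space of maps is ${}^t\varphi^{-1}(N_1^n)/N_1^n$. Its length is the order of $f_2$ on $C_1$, and these orders add up to $r$. $\square$

All of the above holds, with the same proofs, over a smooth curve $S$, for a family of planar curves obtained by gluing $C_1\times S$ to $C_2\times S$ along a relative Cartier divisor disjoint from the $\infty_i$.

**(2.4)** Suppose that $C$ has a single singular point $o$, with rational branches and completed local ring $R$. Glue an $R$-lattice to the sheaf $\mathcal O(-\infty_1-\infty_2)$ on $C-\{o\}$. This gives a point of $P$, whose Euler characteristic is the index of the lattice relative to the normalization of $R$.

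Line bundles on $C-\{o\}$ are trivial. So over any extension field of $k'$, the points of $P$ are the lattices modulo the free action of
$$\Lambda=\{\lambda\in\mathcal O(C-\{o\})^\times\mid\lambda(\infty_1)=\lambda(\infty_2)=1\}.$$
If $z=0$ lies over $o$ on both lines, then $\alpha_i$ is multiplication by $z$ on $C_i$. By the residue description of $\omega_C$, the involution $\theta$ on the part $\chi=e$ is duality for the hermitian pairing $\sum\mathrm{Res}(z^e\,\sigma(u)v\,dz)$.

**(2.5)** *The totally ramified case.* Take the data of the introduction and put $F'=F\otimes_kk'$. If $r=0$ then $\mathcal X=\mathcal Y$ and $\mathcal X'$ is empty, so assume $r>0$. Write $\mathcal O_{E_i}=k[[z]]$. The ring $\mathcal O_{F'}[\gamma]$ is $\sigma$-stable because $\sigma(\gamma)=\gamma^{-1}$. Its invariants form a plane curve germ $R\subset k[[z]]\times k[[z]]$, whose two branches have intersection number $r$. Let $C$ be obtained from two projective lines by imposing the singularity $R$ at their origins. Here $\Lambda$ is trivial.

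The hermitian forms $\Phi^\pm$ of [La-Ra] are of the shape $\mathrm{tr}(\beta^\pm\sigma(u)v)$, with $\beta^\pm\in E_1\times E_2$ prescribed up to units. Units are norms, so up to isomorphism we may take $\beta^+d\varpi_F=dz$ and $\beta^-d\varpi_F=z\,dz$. Then (2.4) maps the $k$-schemes $\mathcal X,\mathcal X',\mathcal Y$ of [La-Ra] to ours, compatibly with $i_1$ and $i_2$, by morphisms which satisfy the hypotheses of (1.1). We identify their motives.

## 3. Statement of the main theorem

**Theorem 3.1.** — *For every curve $C$ as in §2 there is a morphism $s:h(\mathcal X)\to h(\mathcal Y)\langle-r\rangle$ in $DM(k)$ with the following properties.*

(i) *Over $k'$ and with integral coefficients, the two morphisms*
$$\phi_a=(i_a^*,s):h(X)\longrightarrow h(X')\oplus h(Y)\langle-r\rangle\qquad(a=1,2)$$
*are isomorphisms, and $\phi_2^{-1}\phi_1$ is unipotent.*

(ii) *Over $k$, the morphism*
$$(\mathrm{Tr}(i_1^*),s):h(\mathcal X)\longrightarrow h(\mathcal X')\oplus h(\mathcal Y)\langle-r\rangle$$
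*is an isomorphism after inverting $2$.*

(iii) *In the totally ramified case there is also an isomorphism*
$$\mathbf h(\mathcal X)\cong\mathbf h(\mathcal X')\oplus\mathbf h(\mathcal Y)\langle-r\rangle\qquad\text{in } SH(k)[1/2p].$$

The proof is completed in §6. Applying the $\ell$-adic realization and (1.2) gives:

**Corollary 3.2.** — *For the schemes of* [La-Ra], *every $n$ and every prime $\ell\nmid2p$, there is an isomorphism of $\mathrm{Gal}(\bar k/k)$-modules*
$$H^n(\mathcal X_{\bar k},\mathbb Z_\ell)\cong H^n(\mathcal X'_{\bar k},\mathbb Z_\ell)\oplus H^{n-2r}(\mathcal Y_{\bar k},\mathbb Z_\ell)(-r).$$
*Moreover $CH_n(\mathcal X,j)\cong CH_n(\mathcal X',j)\oplus CH_{n-r}(\mathcal Y,j)$ after inverting $2$.*

The trace formula now gives $(*)$ for every $f$.

# PART II

## 4. Hecke operators

Let $e:\mathrm{Spec}\,k'\to B\mathbb G_m$ and $g:B\mathbb G_m\to\mathrm{Spec}\,k'$ be the obvious maps, and let $y$ be the first Chern class of the universal line bundle. The map $e$ is the complement of the zero section of this bundle. So for $M\in DM(B\mathbb G_m)$ there is a functorial triangle
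$$g_*M\langle-1\rangle\xrightarrow{\ y\ }g_*M\longrightarrow e^*M.\tag{4.1}$$
Fix any object $K\in DM(k')$. For a $\mathbb G_m$-space $Z$ over $k'$ put
$$\mathbb H(Z)=\bigoplus_n\mathrm{Hom}_{DM(k')}\bigl(K,h([Z/\mathbb G_m])\langle n\rangle\bigr).$$
If the action on $Z$ is trivial, the second map in (4.1) has a section, so $y$ is injective on $\mathbb H(Z)$.

The direct sum $P_1\times P_2\to P$ is equivariant for the trivial action on the source. It satisfies the hypotheses of (1.1) over its image, the closed subset $b_1=c_1$. Put
$$\mathcal T=\ker\bigl(\mathbb H(P)\to\mathbb H(P_1\times P_2)\bigr).$$

**Theorem 4.2.** — *A power of $\tau^*-1$ annihilates $\mathcal T$.*

We deduce this from the next two statements.

**Lemma 4.3.** — *A power of $y$ annihilates $\mathcal T$. The same holds for $\ker(\mathbb H(Z)\to\mathbb H(Z^{\mathbb G_m}))$ if $Z$ is of finite type and the action is free off the fixed locus.*

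*Proof:* Stratify $(Z-Z^{\mathbb G_m})/\mathbb G_m$ into $N$ pieces on which the universal line bundle is trivial. The localization triangles show that $y^N$ annihilates the kernel.

On $P$ the action is free where $b_1<c_1$, since there $L$ has only scalar endomorphisms. For $1\le m\le r$, the locus $c_1-b_1=m$ is the disjoint union of the translates under $\alpha_1,\alpha_2$ of one piece of finite type. Stratifying this piece and translating gives a finite stratification as before. $\square$

**Proposition 4.4.** — *Put $x=\alpha_1^*-\alpha_2^*$. There are endomorphisms $T_0=1,T_1,T_2,\dots$ of $\mathbb H(P)$ such that*
$$yT_n-T_ny=xT_{n-1}\qquad(n\ge1).$$

*Proof of Theorem 4.2:* By Lemma 4.3 and the injectivity of $y$ on $\mathbb H(P_1\times P_2)$, the group $\mathcal T$ is the $y$-power torsion of $\mathbb H(P)$, and it is killed by some $y^N$. Since $x$ commutes with $y$, we have
$$(\mathrm{ad}\,y)^n(T_n)=x^n,\qquad(\mathrm{ad}\,y)^{n+1}(T_n)=0.$$
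The second equality gives $y^{N+n}T_n\mathcal T=0$, so $T_n$ preserves $\mathcal T$. For $n=2N-1$, the first expresses $x^n$ as an integral combination of the $y^jT_ny^{n-j}$. Each of these vanishes on $\mathcal T$. Finally $x=\alpha_2^*(\tau^*-1)$. $\square$

*Proof of Proposition 4.4:* Choose a versal family of deformations of $(C,\infty_1,\infty_2)$ over $k'$, with reduced planar fibres. Let $\mathfrak M$ be the stack of torsion free sheaves of rank one on its fibres, trivialized at $\infty_2$. The fibre of $\mathfrak M$ over $C$ is $[P/\mathbb G_m]$, and we normalize the sign of $y$ so that it extends as $c_1(L|_{\infty_1})$. The pair formed by a reduced planar curve and a torsion free sheaf of rank one has unobstructed deformations ([Fa-Gö-St], [Me-Ra-Vi] §4). Hence $\mathfrak M$ is smooth over $k'$.

(a) Let $\mathrm{Quot}_n\to\mathfrak M$ classify the subsheaves $L'\subset L$ of colength $n$. Let $\mathrm{Div}_n\to\mathfrak M$ classify the effective divisors $\Delta$ of degree $n$ in the smooth locus of the curve. It is smooth of relative dimension $n$, and it is open in $\mathrm{Quot}_n$ through $L'=L(-\Delta)$. Let $Q_n$ be its reduced closure. We have two maps to $\mathfrak M$,
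$$\mathrm{pr}(L'\subset L)=L,\qquad\mathrm{pr}'(L'\subset L)=L'\otimes(L'|_{\infty_2})^{-1},$$
and the first is projective.

By (1.2), the fundamental cycle of $Q_n$ defines $t_n:\mathrm{pr}_*\mathbb 1\to\mathbb 1\langle-n\rangle$ in $DM(\mathfrak M)$. We restrict $t_n$ to $[P/\mathbb G_m]$ by proper base change, and we set $T_n=t_n\circ\mathrm{pr}'^*$.

(b) Let $Z_i\subset Q_n$ be the zero scheme of the map of line bundles $L'|_{\infty_i}\to L|_{\infty_i}$. It is the locus $L'\subset L(-\infty_i)$. We claim that it is a reduced Cartier divisor, equal to the pull-back of $Q_{n-1}\to\mathfrak M$ by $\alpha_i$.

Consider a point at which $L/L'$ has length $j\ge1$ at $\infty_i$. The map
$$\mathrm{Quot}_{n-j}\times_{\mathfrak M}\mathrm{Div}_j\to\mathrm{Quot}_n,\qquad(L'',\Delta)\mapsto L''(-\Delta),$$
is étale at the corresponding point, because the two supports are disjoint. As $\mathrm{Div}_j$ is smooth over $\mathfrak M$, in this chart $Q_n$ is $Q_{n-j}\times_{\mathfrak M}\mathrm{Div}_j$ and $Z_i$ is $Q_{n-j}\times_{\mathfrak M}(\infty_i+\mathrm{Div}_{j-1})$. So $Z_i$ is a reduced Cartier divisor in which $\infty_i+\mathrm{Div}_{n-1}$ is dense. This proves the claim.

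(c) We have
$$\mathrm{pr}^*y-\mathrm{pr}'^*y=c_1(\mathcal O(Z_1))-c_1(\mathcal O(Z_2)).$$
The product of $[Q_n]$ with the Chern class of $\mathcal O(Z_i)$, taken with support in $Z_i$, is $[Z_i]$; by (1.2) this can be checked on charts. By (b), the class $[Z_i]$ defines the operator $\alpha_i^*T_{n-1}$. The projection formula gives the stated relation. $\square$

## 5. The transversal deformation

**Lemma 5.1.** — *There are a curve $(S,0)$ as in* (1.4), *a finite flat $S$-scheme $D_S$ and closed immersions $D_S\subset(C_i-\{\infty_i\})\times S$ extending $D\subset C_i$, such that:*

(i) *over $S^*$ the scheme $D_S$ is étale and lies in the smooth locus of both $C_i$;*

(ii) *there are line bundles $\xi_i$ of degree $-r'$ on $(C_i\times S)_{k'}$ with $\xi_i\otimes\sigma(\xi_i)\cong\mathcal O(\delta\infty_i-D_S)$.*

*Proof:* Since $C$ is planar and $k$ is perfect, some neighbourhood $O$ of $D$ in $C-\{\infty_1,\infty_2\}$ has an unramified map $\nu:O\to\mathbb A^2$. Put $O_i=O\cap C_i$. Consider the triples $(v_1,v_2,\psi)$, where $v_i\in O_i$, $\psi$ is an affine transformation of the plane and $\nu(v_1)=\psi\nu(v_2)$. Those for which some $v_i$ is singular, or the two tangent directions agree, form a set of dimension at most $5$. The affine group has dimension $6$. So we can choose a polynomial path $\psi_t$ of affine maps, with $\psi_0=1$, whose generic member is invertible and occurs in no such triple.

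The equation $\nu(v_1)=\psi_t\nu(v_2)$ defines a subscheme of $O_1\times O_2\times\mathbb A^1$. As $\nu$ is unramified, its fibre at $t=0$ contains the diagonal copy of $D$ as an open and closed subscheme. Near $D$ it is cut out by two equations in a Cohen–Macaulay threefold and is quasi-finite over $\mathbb A^1$, hence flat. Over an étale neighbourhood $S$ with trivial residue extension, it has an open part $D_S$ which is finite over $S$ with special fibre $D$. The projections to $C_i\times S$ are closed immersions at $0$, hence everywhere after shrinking $S$. A further shrinking gives (i).

The solutions $\xi_i$ of (ii) form a torsor over $S$ under the kernel of the norm $\mathrm{Res}_{k'/k}\mathrm{Pic}^0(C_i)\to\mathrm{Pic}^0(C_i)$. This group is smooth and connected. Lang's theorem gives a rational point over $0$, which extends over an étale neighbourhood. $\square$

Glue $C_1\times S$ and $C_2\times S$ along $D_S$. This is a flat deformation of $C$, and §2 provides $X_S$, $X'_S$ and $\Gamma_S$. Writing $N_i=M_i\otimes\xi_i$, we regard $\pi$ as a map $\Gamma_S\to Y\times S$. The involution $\theta$ lifts to $\Gamma_S$ by
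$$N_i\mapsto(\sigma N_i(D_S))^\vee(\delta\infty_i).$$
By Lemma 5.1(ii) it induces $\theta$ on $Y$. Hence $\rho$ and $\pi$ descend to $k$.

Over $S^*$, let $\Gamma^\circ$ be the open and closed part of $\Gamma_S$ on which $L/(N_1\oplus N_2)$ has length one at each geometric point of $D_S$. It is $\theta$-stable and contains $V_1$ and $V_2$ over $S^*$. If $\mathcal N_i$ denotes the line bundle $N_i(D_S)/N_i$ on $Y\times D_S$ over $S^*$, then $\Gamma^\circ$ is the Weil restriction of $\mathbb P(\mathcal N_1\oplus\mathcal N_2)$. So it is smooth and proper of relative dimension $r$ over $Y\times S^*$. Let $\pi_*$ be its trace. We define
$$s=\mathrm{sp}(\pi_*\rho^*):h(\mathcal X)\longrightarrow h(\mathcal Y)\langle-r\rangle\qquad\text{in }DM(k).$$
Over $k'$ the same formula, with $\mathcal B=B\mathbb G_m$, lifts $s$ to $DM(B\mathbb G_m)$.

For $0\le m\le r$ define $\iota_m=\tau^m\iota_0:Y\to X$, where
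$$\iota_0(M_1,M_2)=M_1((r-r')\infty_1)\oplus M_2(-r'\infty_2).$$
These maps are also defined over $S$.

**Proposition 5.2.** — *The following hold in $DM(B\mathbb G_m)$.*

(i) *The composite $s\circ j_{a!}$ is the trace isomorphism $h_c(U_a)=h_c(V_a)\to h(Y)\langle-r\rangle$.*

(ii) *There are commuting endomorphisms $\zeta_0,\dots,\zeta_r$ of $h(Y)$, with $\zeta_m-\binom rm$ nilpotent, such that every $u\in\mathbb H(X)$ with $s(u)=0$ satisfies*
$$\sum_{m=0}^r(-1)^m\zeta_m\,\iota_m^*u=0 .$$

*Proof:* (i) Traces are compatible with open immersions. So over $S^*$ the map $\pi_*\rho^*j_{a!}$ is the trace of the vector bundle $V_a$. That trace extends over $S$ by Proposition 2.3, and we apply (1.4).

(ii) Let $D_m$ be the finite étale $S^*$-scheme of subsets $I\subset D_S$ with $m$ elements. The fixed locus of $\Gamma^\circ$ is the disjoint union of the schemes $\Gamma_m=Y\times D_m$, where $I$ corresponds to $L=N_1(D_S-I)\oplus N_2(I)$. The action is free elsewhere.

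Let $\mathcal V$ be the equivariant bundle $\mathrm{Hom}_{D_S}(\mathcal N_1,\mathcal N_2)$ of rank $r$ on $Y\times S^*$. Over $\Gamma_m$ it splits as $\mathcal V_I\oplus\mathcal V_{D_S-I}$, and the normal bundle of $\Gamma_m$ is $\mathcal V_I^\vee\oplus\mathcal V_{D_S-I}$. Hence the equivariant class
$$\sum_m(-1)^m[\Gamma_m]-\pi^*c_r(\mathcal V)$$
vanishes on the fixed locus. By Lemma 4.3, with $K=\mathbb 1$, it is killed by some $y^N$.

Put $J=\mathrm{Pic}^0(C_1)\times\mathrm{Pic}^0(C_2)$. The restriction of $\rho$ to $\Gamma_m$ is translation by a map $D_m\to J$, followed by $\iota_m$. Let $\tilde\zeta_m$ be pull-back by this translation, followed by the trace of $D_m\to S^*$. The projection formula gives
$$y^Nc_r(\mathcal V)\circ\pi_*\rho^*=y^N\sum_m(-1)^m\tilde\zeta_m\,\iota_m^*.$$
Put $\zeta_m=\mathrm{sp}(\tilde\zeta_m)$. After specialization the left side factors through $s$. Since $y$ is injective on $\mathbb H(Y)$, the stated relation follows.

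It remains to prove commutativity and nilpotence. In the totally ramified case $J$ is an affine space, and homotopy invariance gives $\zeta_m=\binom rm$.

In general, the conductor square presents $J$ as the quotient of the unit group $J'$ of a finite algebra by the unit group of a subalgebra. By Hilbert's Theorem 90, the maps $D_m\to J$ lift to $J'$ after shrinking $S$. Let $M(J')$ be the homological motive of $J'$. The commutative ring $\mathrm{Hom}_{DM(S^*_{k'})}(\mathbb 1,M(J'))$ acts on $h(Y\times S^*)$, and $\tilde\zeta_m$ comes from an element of degree $\binom rm$. It suffices to show that the elements of degree zero are nilpotent.

Now $J'$ is the product of an affine space and an induced torus, of dimension $d$ say. This torus is the open stratum of $\mathbb A^d$, and the other strata are induced tori over finite extensions. By the Gysin triangles, $\widetilde M=\mathrm{fib}(M(J')\to\mathbb 1)$ is a successive extension of objects $M(\mathrm{Spec}\,k'')(a)[b]$, with $k''/k'$ finite and $1\le a\le d$. Motivic cohomology of fields vanishes in negative weights. Hence every morphism $\widetilde M^{\otimes(d+1)}\to M(J')$ is zero, as required. $\square$

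## 6. Proof of the main theorem

*Proof of Theorem 3.1* (i): We first work in $DM(B\mathbb G_m)$. By Proposition 5.2(i), the morphism $s$ splits both triangles $h_c(U_a)\to h(X)\to h(X')$. So $\phi_1$ and $\phi_2$ are isomorphisms. Let $M$ be the kernel of $s$, a direct summand of $h(X)$. Both $i_a^*$ restrict to isomorphisms $M\to h(X')$, and we define an automorphism $\omega$ of $M$ by
$$i_1^*\,\omega=i_2^* .$$

Apply §4 with $K=g_*M$, and let $u\in\mathbb H(X)$ be the inclusion of this summand. Put $u_n=\omega^nu$ for $n\in\mathbb Z$. Then $s(u_n)=0$ and $i_1^*u_{n+1}=i_2^*u_n$. By (2.2), the classes $(\tau^{-n})^*u_n$ on the closed subsets $\tau^nX$ agree on consecutive intersections.

The Mayer–Vietoris sequence glues them, one at a time, to compatible classes on the finite unions $\bigcup_{|n|\le l}\tau^nX$. The interiors of these unions exhaust $P^\delta$, so the Milnor sequence provides a class on $P^\delta$ which restricts to all of them. Extending it by zero on the rest of $P$, we obtain $\tilde u\in\mathbb H(P)$ with
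$$(\tau^n)^*\tilde u\,|_X=u_n\qquad(n\in\mathbb Z).$$

The part of $P_1\times P_2$ over $P^\delta$ is the disjoint union of the copies $\tau^n\iota_0(Y)$ of $Y$. The restriction of $\tilde u$ to it is the sequence $v=(v_n)$, where $v_n=\iota_0^*u_n$, and $\tau^*$ acts on such sequences by the shift. We have $\iota_m^*u_n=v_{n+m}$. Proposition 5.2(ii), applied to every $u_n$, therefore says that
$$\Bigl(\sum_m(-1)^m\zeta_m(\tau^*)^m\Bigr)v=0 .$$
This operator is the sum of $(1-\tau^*)^r$ and a nilpotent operator which commutes with it. So a power of $\tau^*-1$ kills $v$, which means that it sends $\tilde u$ into $\mathcal T$. By Theorem 4.2, we have $(\tau^*-1)^l\tilde u=0$ for some $l$.

Restricting to $X$, we find that $(\omega-1)^l$ is zero on $g_*M$. By (4.1), $(\omega-1)^{2l}$ is zero on $e^*M$, which is the kernel of $s$ in $DM(k')$. Finally, $\phi_2^{-1}\phi_1-1$ maps $h(X)$ into this kernel and acts on it by $\omega^{-1}-1$. It is thus nilpotent. $\square$

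*Proof of Theorem 3.1* (ii): By (1.3) we may extend scalars to $k'$, where $\mathrm{Tr}(i_1^*)$ becomes $i_1^*+i_2^*$. The morphism $s$ is split surjective, and on its kernel
$$i_1^*+i_2^*=i_1^*\bigl(2+(\omega-1)\bigr).$$
Since $\omega-1$ is nilpotent, this is an isomorphism when $2$ is inverted. $\square$

*Proof of Theorem 3.1* (iii): Over the lattice scheme $Y$ of [La-Ra], the universal sheaves $M_i$ are constant away from the singular point. After pulling back to that scheme and shrinking $S$, we therefore have
$$\Gamma^\circ\cong Y\times\Pi,\qquad\Pi=\mathrm{Res}_{D_S/S^*}\mathbb P^1,$$
over $k'$. We may also assume that $\mathcal O_{D_S}$ is free over $\mathcal O_S$.

The collapse map $\mathbb P^1_+\to\mathbb P^1/(\mathbb P^1-0)$ has a stable section. We apply the norm functor of [Ba-Ho] for the finite étale covering given by $D_S$ over $S^*$. This is a functor on $SH$ which extends Weil restriction of smooth quasi-projective schemes and of quotients $Z/(Z-Z_0)$. We obtain a section $\mathbb 1\langle r\rangle\to\Sigma^\infty\Pi_+$ of the collapse map to $\Pi/(\Pi-0)$. Its image in $DM$ is an element of $CH^0(\Pi)=\mathbb Z$, necessarily $\pm1$. Thus its dual $\mathbf h(\Pi)\to\mathbb 1\langle-r\rangle$ lifts the trace up to sign.

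Use this dual in place of $\pi_*$, specialize, and transfer to $k$. The result is a lift $\mathbf s$ of $\pm2s$ to $SH(k)$. The cone $\mathcal E$ of $(\mathrm{Tr}(i_1^*),\mathbf s)$ is compact, and by (ii) the motive of $\mathcal E[1/2p]$ is zero.

Bachmann's conservativity theorem ([Ba]) states the following, for a perfect field of characteristic $p$ and of finite $2$-cohomological dimension. A connective and slice-connective spectrum on which $p$ is invertible vanishes if its motive does. Compact spectra have both connectivity properties, and so do their localizations. Hence $\mathcal E[1/2p]=0$. $\square$

# PART III

## 7. The two triangles

We return to the totally ramified case and to the lattice schemes. Let $m_i$ be the conductor of $\mathcal O_{F'}[\gamma_i]$ in $\mathcal O_{E_i'}$. Conjecture 8.5 of [La-Ra] asserts that, with coefficients in $\mathbb Q_\ell$, the triangle
$$R\Gamma(Y)\langle-r\rangle\xrightarrow{\ j_{a!}\ }R\Gamma(X)\xrightarrow{\ i_a^*\ }R\Gamma(X')\xrightarrow{\ \partial_a\ }R\Gamma(Y)\langle-r\rangle[1]$$
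is the same for $a=1$ and $a=2$. Here $R\Gamma_c(U_a)$ is identified with the first term by the trace.

**Theorem 7.1.** — (i) *We have $\partial_1=\partial_2=0$, and there is a unipotent automorphism $w$ of $R\Gamma(X)$ with $wj_{1!}=j_{2!}$ and $i_2^*w=i_1^*$.*

(ii) *The two triangles are equal if and only if $r=0$ or $m_1=m_2=0$. In every other case $i_1^*\neq i_2^*$ on $H^{2r}(X)$.*

*Proof:* We may assume $r>0$.

(i) Our projection $V_a\to Y$ differs from that of [La-Ra] by translation by a point of $J$. As $J$ is an affine space, this translation acts trivially on $h(Y)$. By Proposition 5.2(i), we can take for $w$ the realization of $\phi_2^{-1}\phi_1$.

(ii) Suppose $m_1=m_2=0$. For suitable uniformizers, $\mathcal O_{F'}[\gamma]$ is the ring of pairs of power series which are congruent modulo $z^r$, exactly as when $n_1=n_2=1$. The triangles depend only on this ring, since a change of uniformizers acts through a connected group. So they are equal by [La-Ra] Corollary 9.2.

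Otherwise we may assume, by symmetry, that $m_1>0$. Choose a fractional ideal $B_1$ of $\mathcal O_{E_1'}$ of index $-r'$, and a free $\mathcal O_{F'}[\gamma_2]$-lattice $A_2$ of index $r-r'$. The lattices with these $B_1$ and $A_2$ form a fibre $\Delta\cong\mathbb A^r$ of $U_1\to Y$.

We claim that $\Delta$ does not meet $U_2$. At a common point we would have $c_1-b_1=r$, so that $A_1=B_1(D)$ is a fractional ideal of $\mathcal O_{E_1'}$. By (2.1), the module $A_1/A_1(-D)\cong A_2/B_2$ is cyclic. Since $r>0$, Nakayama's lemma makes $A_1$ cyclic over $\mathcal O_{F'}[\gamma_1]$. This contradicts $m_1>0$.

Hence the closure $\overline\Delta$ lies in $i_2(X')$. The class $\eta=j_{1!}(1)\in H^{2r}(X)(r)$ satisfies $i_1^*\eta=0$. Its restriction to $\overline\Delta$ is a generator of $H_c^{2r}(\Delta)(r)=H^{2r}(\overline\Delta)(r)$. Therefore $i_2^*\eta\neq0$. $\square$

*Remark:* Conjecture 8.6 of [La-Ra] predicts that the cohomology of the ambient Grassmannian surjects onto that of $X$. As shown there, this implies $i_1^*=i_2^*$. So it also fails whenever $r>0$ and $m_1+m_2>0$. Example (10.4) of [La-Ra] is such a case.

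## 8. $U(4)$

Assume that $q\ge5$ is odd, and choose $a=(a_1,\dots,a_4)\in k^4$ with distinct entries. The ring $R=k[[t,ta]]\subset k[[t]]^4$ is the germ of four concurrent lines. Impose this singularity at the points $z=0,1$ of two projective lines, with local parameters $t=z$ and $t=z-1$. We obtain a curve as in §2, with $r=4$. It corresponds to the torus $U(1)^4$ in the endoscopic group $U(2)\times U(2)$ of $U(4)$.

**Theorem 8.1.** — *For this curve, $h(\mathcal X)$ and $h(\mathcal X')\oplus h(\mathcal Y)\langle-4\rangle$ have different classes in the Grothendieck group of geometric motives over $k$ with coefficients in $\mathbb Z[1/p]$. In particular they are not isomorphic, and*
$$[\mathcal X]\neq[\mathcal X']+\mathbb L^4[\mathcal Y]\qquad\text{in }K_0(\mathrm{Var}_k)[\mathbb L^{-1}].$$

Write $\mathrm N(u)=u\sigma(u)$. Let $W\subset\mathrm{Res}_{k'/k}\mathbb P^3$ be defined by
$$\sum_j\mathrm N(u_j)=\sum_ja_j\mathrm N(u_j)=0 .$$
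Let $\mathcal I\subset K_0(\mathrm{Var}_k)$ be the ideal spanned by the varieties which admit a morphism to $\mathrm{Spec}\,k'$. The subring $\mathcal R=\mathbb Z[\mathbb L]+\mathcal I$ contains $[U(1)]=\mathbb L+1-[\mathrm{Spec}\,k']$.

**Lemma 8.2.** — *The classes $[\mathcal X]-\mathbb L[W]$, $[\mathcal X']$ and $[\mathcal Y]$ lie in $\mathcal R$.*

*Proof:* Each $C_i$ has one node, so $\mathcal Y_i$ is the union of a point and a $U(1)$-torsor. The torsor is trivial by Lang's theorem. This settles $\mathcal Y$.

Call a field $\kappa\supset k$ *inert* if $\kappa'=\kappa\otimes_kk'$ is a field. A morphism which is bijective on points over all inert fields does not change classes modulo $\mathcal I$. This follows by noetherian induction. A generic point of the target either has a residue field containing $k'$, or lifts uniquely to the source; and a variety with no inert point is a finite union of $k'$-varieties.

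Let $\kappa$ be inert. By (2.1), every $\theta$-fixed point of $P(\kappa')$ with $\chi=0$ lies in $X$, and every one with $\chi=1$ lies in $X'$. The group $\Lambda\cong\mathbb Z^2$ of (2.4) is generated by the function $z/(z-1)$ on either line, and duality inverts it. Taking representatives of $\Lambda/\Lambda^2$, we see that $\mathcal X(\kappa)$ and $\mathcal X'(\kappa)$ are each a disjoint union of four sets of selfdual $R$-lattices in $\kappa'((t))^4$. After rescaling over $k'$, the pairings are
$$\sum_j\mathrm{Res}\bigl(t^{\epsilon_j}\sigma(u_j)v_j\,dt\bigr),\qquad\epsilon\in\{0,1\}^4.$$
For $\mathcal X$ we have $\epsilon_1=\epsilon_2$ and $\epsilon_3=\epsilon_4$. For $\mathcal X'$ we have $\epsilon_1\neq\epsilon_2$ and $\epsilon_3\neq\epsilon_4$.

Give $t^n$ in the $j$-th coordinate the degree $2n+1+\epsilon_j$. For a selfdual lattice $L$, let $L_d\subset\kappa'^4$ be the space of leading coefficients in degree $d$. It is supported on the coordinates with $\epsilon_j\equiv d+1 \pmod 2$. Within those coordinates,
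$$L_d=L_{-d}^\perp,\qquad L_d+aL_d\subset L_{d+2}.$$
For $d\ge0$, a vector $u\in L_{-d}$ therefore satisfies $\sum_ja_j^i\mathrm N(u_j)=0$ for $0\le i\le d$. By Vandermonde's determinant, if $u\neq0$ then it has at least $d+2$ non-zero coordinates. There are three cases.

(a) *Exactly two of the $\epsilon_j$ equal $1$.* Then $L_{-d}=0$ for $d>0$, and $L$ is given by an isotropic line $L_0$ in a hermitian plane. The contribution is $\mathbb P^1$.

(b) *All $\epsilon_j=1$.* The lattices with $L_{-2}=0$ are given by the lagrangian planes $L_0$. These form a quadric of class $1+\mathbb L+[\mathrm{Spec}\,k']\mathbb L^2+\mathbb L^3+\mathbb L^4$.

If $L_{-2}\neq0$, then $L$ contains a vector whose four coordinates have valuation $-2$. As $R$ has colength $6$ in $k[[t]]^4$, this vector generates a lattice of index $2$, which is the index of $L$. So it generates $L$. These free selfdual lattices form a torsor under the kernel of the norm on $\mathrm{Res}_{k'/k}\bigl((k[[t]]^4)^\times/R^\times\bigr)$. By Lang's theorem their class is $[U(1)]^3\mathbb L^3$.

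(c) *All $\epsilon_j=0$.* Then $L_{-3}=0$. If $L_{-1}$ had dimension two, it would equal $L_1$, be stable under $a$ and contain a coordinate vector, which is impossible. There is one lattice with $L_{-1}=0$. Otherwise $L_{-1}=\kappa'u$ is a point of $W$, and
$$L=\kappa'(t^{-1}u+v)+u^\perp+t\,\kappa'[[t]]^4,\qquad v\in\kappa'^4/u^\perp,\quad\langle u,v\rangle+\langle v,u\rangle=0 .$$
These lattices form a line bundle over $W$.

Only case (a) occurs for $\mathcal X'$. All contributions other than $\mathbb L[W]$ lie in $\mathcal R$. $\square$

*Proof of Theorem 8.1:* For a Chow motive $M$ over $k$ with coefficients in $\mathbb Z[1/p]$, consider the lattice with involution
$$H(M)=\bigoplus_i\bigl(H^{2i}(M_{\bar k},\mathbb Z_2(i))/\mathrm{torsion}\bigr)^{\mathrm{Fr}^2=1}.$$
On this lattice put
$$\mu(M)=\dim_{\mathbb F_2}\ker(1+\mathrm{Fr})/\mathrm{im}(1-\mathrm{Fr}).$$
This number is additive and invariant under Tate twists. With $p$ inverted, our $DM(k)$ is Voevodsky's category ([Ho-Ke-Øs]), and geometric motives have the same Grothendieck group as Chow motives ([Bo]). So $\mu$ extends to that group, and to $K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$ through $h_c$.

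The function $\mu$ vanishes on powers of $\mathbb L$. It also vanishes on $\mathcal I$, because the class of a $k'$-variety is a combination of Chow motives over $k'$, whose lattices are induced. By Lemma 8.2 it remains to show that $\mu(W)\neq0$.

Over $k'$, the variety $W$ is given by $\sum u_jv_j=\sum a_ju_jv_j=0$ in $\mathbb P^3\times\mathbb P^3$. It is smooth because the $a_j$ are distinct. The diagonal torus acts on it with finitely many fixed points, all rational, so it is paved by affine spaces. Thus its odd cohomology vanishes, and $\mathrm{Fr}^2=1$ on each $H^{2i}(i)$.

The map $u\mapsto(\mathrm N(u_j))$ sends $W(k)$ onto a line in $\mathbb P^3(k)$. Four points of this line have one zero coordinate, and the others have none. Hence
$$|W(k)|=(q-3)(q+1)^3+4(q+1)^2=q^4-2q^2+1 .$$
The same count holds over every extension of odd degree. So $\mathrm{Fr}$ has trace $-2$ on $H^4(W_{\bar k},\mathbb Z_2(2))$.

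A $\mathbb Z_2$-lattice with involution is a sum of trivial, sign and regular representations, and $\mu$ counts the sign summands. A trace of $-2$ requires at least two of them. Hence $\mu(W)\ge2$. $\square$

*Remark:* The same calculation gives $|\mathcal X'(k)|=4(q+1)$, $|\mathcal Y(k)|=(q+2)^2$ and
$$|\mathcal X(k)|=2(q+1)+(q+1)(q^3+1)+q^3(q+1)^3+1+q(q^2-1)^2 .$$
So $|\mathcal X(k)|-|\mathcal X'(k)|=q^4|\mathcal Y(k)|$, in agreement with Theorem 3.1.
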